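# Wigner time statistics away from the band centre in chiral disordered wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random-mass Dirac model at non-zero energy $\epsilon$. For a semi-infinite wire, the joint density of the reflection and time-delay matrices is found in closed form, for any energy, mean mass and number of channels, in all three chiral classes. For one channel we also obtain an exact representation at finite length. It yields the scaling functions which carry the known band-centre distribution into the localised regime. Near criticality the distribution has an edge at the delay $1/\epsilon$; longer delays have probability of order $1/\ln^2\epsilon$, given by an arcsine formula.

---

Disordered wires with a sublattice symmetry describe random spin chains and one-dimensional topological transitions. Their simplest representative is the random-hopping chain,
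$$H=\sum_n t_n\,(c_n^\dagger c_{n+1}+{\rm H.c.}),\tag{1}$$
which is critical at the band centre. Its scattering statistics at that one energy are well understood. An incident wave packet, however, also contains other energies. In this letter we determine the distribution of its delay time at an arbitrary energy.

The continuum limit of (1) is the Dirac equation with a random mass. We take it in the $N$-channel form [1,2]
$$\psi_+'=M\psi_+-\epsilon\psi_-,\qquad \psi_-'=-M^\dagger\psi_-+\epsilon\psi_+ ,\tag{2}$$
with $\epsilon>0$, understood in the Stratonovich sense. The $N\times N$ matrix $M(x)$ is real, complex or quaternion ($\beta=1,2,4$) and has mean $m_0\mathbb 1$. The $\beta N^2$ real components of $M-m_0$ are independent white noises with correlator $g\delta(x-x')$. The chain (1) corresponds to $N=\beta=1$, $M=m(x)$. We write
$$\mu=m_0/g,\qquad a=\epsilon/g,\qquad \nu=1+\beta(N-1)/2 .$$
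Below, tr is the real part of the trace, and det of a Hermitian matrix is the product of its $N$ eigenvalues.

The density of states of the chain was found by Dyson [3], and that of the continuum model in Refs. [4,5]. Steiner, Chen, Fabrizio and Gogolin [6] obtained the exact distribution of the Wigner time $\tau=Q-2L$ for a sample of length $L$ at $\epsilon=0$. Comtet and Texier [7] solved the weak-disorder limit $\epsilon\gg g$. For long samples with $m_0=0$ the two results are
$$P(Q)\simeq\frac{e^{-1/gQ}}{\sqrt{2\pi gL}\,Q}\quad(\epsilon=0),\qquad P(Q)=\frac{2e^{-2/gQ}}{gQ^2}\quad(\epsilon\gg g).\tag{3}$$
The weak-disorder law was extended to many channels in Refs. [8,9], and the matrix form of the zero-energy functional was studied in Ref. [10]. Some strong-disorder asymptotics are also available; see the review [11] and the survey in Ref. [9]. To our knowledge, the distribution at general $\epsilon/g$ has not been found for this model, even for one channel. Our main results are Eq. (14) for the semi-infinite wire and Eqs. (22)–(25) for the critical region at finite length.

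We start with the geometry of Ref. [6]: a sample $[0,L]$ closed by a hard wall on the left. Collect $N$ solutions into square matrices $\psi_\pm$, with $\psi_+(0)=\mathbb 1$ and $\psi_-(0)=0$. The useful variables are the charges stored on the two sublattices, $C_\pm=\int_0^x\psi_\pm^\dagger\psi_\pm$. By (2),
$$\psi_+^\dagger\psi_-=\epsilon\,(C_+-C_-).\tag{4}$$
Hence $Z=\psi_-\psi_+^{-1}=\tan\Theta$ is Hermitian. The reflection matrix is $S=e^{2i\Theta}$, up to a sign.

Put $A_\pm=(\psi_+^\dagger)^{-1}C_\pm\psi_+^{-1}$. Then $Z=\epsilon(A_+-A_-)$, and differentiating (2) in $\epsilon$ gives $\partial_\epsilon Z=A_++A_-\equiv A$. The symmetrised time-delay matrix $Q$ therefore satisfies
$$Q\equiv-ie^{-i\Theta}(\partial_\epsilon S)e^{-i\Theta}=2\cos\Theta\,A\cos\Theta,\qquad
Q_\pm\equiv Q\pm\frac{\sin2\Theta}{\epsilon}=4\cos\Theta\,A_\pm\cos\Theta .\tag{5}$$

By a *state* $X$ we mean a set $(\psi_\pm,C_\pm)$ obeying (4), with $C_\pm>0$ and $\Psi=\binom{\psi_+}{\psi_-}$ of rank $N$, taken modulo changes of basis $\psi_\pm\to\psi_\pm G$, $C_\pm\to G^\dagger C_\pm G$. Equivalently, it is a pair $(S,Q)$ with $Q_\pm>0$. Equations (2) and $C_\pm'=\psi_\pm^\dagger\psi_\pm$ make $X(x)$ a Markov process, which never leaves the state space as $x$ increases. We introduce the basis-independent quantities
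$$R_\pm=\psi_\pm C_\pm^{-1}\psi_\pm^\dagger,\qquad \Delta=R_+-R_-,\qquad W={\rm tr}(R_++R_-),$$
and the volume element
$$d\omega=\frac{dA_+\,dA_-}{(\det A_+\det A_-)^\nu}\propto\frac{dS\,dQ}{(\det Q_+\det Q_-)^\nu}.\tag{6}$$
Here $dS\propto\det(1+Z^2)^{-\nu}dZ$ is the measure of the circular ensemble, and the other differentials are flat. The second form shows that $d\omega$ remains smooth where $\psi_+$ is singular.

The solution rests on three identities. The first gives the rate at which the evolution contracts $d\omega$. The mass acts on $A_\pm$ by a common congruence, which preserves (6). The remaining terms are
$$Z'=\epsilon(1+Z^2),\qquad A'=1+Z^2+\epsilon(ZA+AZ).$$
Their flat divergence is $4\nu\epsilon\,{\rm tr}Z$, and they give $(\ln\det A_\pm)'={\rm tr}R_\pm+2\epsilon\,{\rm tr}Z$. By Liouville's formula for stochastic flows [12],
$$d\omega(X(L))=d\omega(X(0))\,e^{-\nu\int_0^LW\,dx}.\tag{7}$$

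For the second, Eq. (4) gives $R_+R_-=\epsilon\psi_+(C_-^{-1}-C_+^{-1})\psi_-^\dagger$. The terms of $W'$ proportional to $\epsilon$ thus add up to $2\,{\rm tr}R_+R_-$, and complete a square:
$$W'=2\,{\rm tr}M\Delta-{\rm tr}\Delta^2,\qquad \Big(\ln\frac{\det C_+}{\det C_-}\Big)'={\rm tr}\Delta.\tag{8}$$

For the third, define the *dual state* $\hat X$ by
$$\hat\psi_\pm=\pm\psi_\pm C_\pm^{-1},\qquad \hat C_\pm=C_\pm^{-1}.\tag{9}$$
It obeys (4). It has rank $N$, because $\hat\psi_\pm v=0$ implies $C_+^{-1}v=C_-^{-1}v$, and this vector is then annihilated by $\Psi$. Differentiating (9) and using (4), we find
$$\hat\psi_+'=(M-\Delta)\hat\psi_++\epsilon\hat\psi_-,\qquad
\hat\psi_-'=-(M-\Delta)^\dagger\hat\psi_--\epsilon\hat\psi_+,\qquad
\hat C_\pm'=-\hat\psi_\pm^\dagger\hat\psi_\pm .\tag{10}$$
Read from right to left, these are the original equations with the mass $\Delta-M$.

Now consider the weight
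$$\rho=(\det C_+/\det C_-)^\mu\,e^{-W/2g}.\tag{11}$$
For a fixed disorder we change variables from $X(0)$ to $X(L)$. By (7) and (8),
$$\rho\,d\omega\big|_0=\rho\,d\omega\big|_L\;\exp\int_0^Ldx\Big[\frac{{\rm tr}(M-m_0)\Delta}{g}-\frac{{\rm tr}\Delta^2}{2g}+\nu W\Big].\tag{12}$$
Here $X(L)$ runs over those states whose backward trajectory stays in the state space.

We convert the first term of (12) to an Itô integral running from right to left. Let $e_\alpha$ be the real orthonormal basis of mass matrices, and $\partial_\alpha$ the derivative along the flow generated by $e_\alpha$. Since $\sum e_\alpha^\dagger e_\alpha=\beta N$ and $\sum e_\alpha^2=2-\beta$, we have $\sum\partial_\alpha\,{\rm tr}(e_\alpha\Delta)=2\nu W$. The Itô correction is therefore $-\nu W$, and it cancels the last term.

What remains is exactly the Girsanov factor that makes $M-\Delta$ a white noise of mean $m_0$. Girsanov's theorem applies up to the exit of the backward trajectory from the state space. Under the new measure there is no exit, because by (10) the dual state follows the original forward equations. We conclude that:

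(i) the measure $\rho\,d\omega$ is stationary;

(ii) in the stationary process, given $X(L)$, the dual state $\hat X(L-x)$ evolves in $x$ as in a wire of mean mass $-m_0$.

The measure is also finite. To see this, write $A_-=A_+^{1/2}Ue^{-2s}U^\dagger A_+^{1/2}$, with $U$ unitary and $s$ diagonal, $|s_1|\le\dots\le|s_N|$. Write $U^\dagger A_+U=TT^\dagger$, with $T$ lower triangular and $t_j=T_{jj}>0$. Then
$$d\omega\propto\prod_{i<j}|\sinh(s_i-s_j)|^\beta\prod_jt_j^{-\beta(j-1)-1}\,ds\,dU\,dT,\qquad
W\ge\sum_jt_j^{-2}+4\epsilon^2\sum_{k\le j}|T_{jk}|^2\sinh^2s_j .$$
We use $|\sinh(s_i-s_j)|\le2|\sinh s_j|\cosh s_j$ and integrate over the off-diagonal $T_{jk}$. Up to a constant, this bounds the total mass by
$$\prod_{j=1}^N\int_{-\infty}^\infty ds\,e^{2\mu s}(\cosh s)^{\beta(j-1)}\int_0^\infty\frac{dt}{t^{\beta(j-1)+1}}\,e^{-(t^{-2}+4\epsilon^2t^2\sinh^2s)/2g}.\tag{13}$$
The $t$-integral is at most logarithmic at $s=0$ and decays as $e^{-c|\sinh s|}$ at large $|s|$, so (13) converges.

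It remains to show that the hard wall is forgotten. Let $\Psi_<$ be the solution carried by the stationary process on the whole line, and let $C=C_++C_-$. By (5),
$$Q_{\min}\Psi_<^\dagger\Psi_<\le2C\le Q_{\max}\Psi_<^\dagger\Psi_<,$$
where the extreme eigenvalues of $Q$ have $x$-independent distributions. Since $C>0$ and $C'=\Psi_<^\dagger\Psi_<$, the solution is square integrable at $-\infty$. By recurrence, $Q_{\max}$ is bounded on a set of $x<0$ of infinite length. Hence $C(-\infty)=0$, and $\Psi_<\to0$ in probability as $x\to-\infty$. Square-integrable solutions have vanishing mutual Wronskians, so at most $N$ of them are independent. Thus $X(x)$ is determined by the disorder to the left of $x$.

The reflection $x\to-x$, $\psi_-\to-\psi_-$, $M\to-M$ gives a solution $\Psi_>$ with the same properties at $+\infty$. Its column space at $x=0$ is independent of $\Psi_<(0)$ and has a probability density. It is therefore almost surely transversal both to $\Psi_<(0)$ and to the wall condition. In a suitable basis the hard-wall solution is then $\Psi_<+\Psi_>c$, with $c$ independent of $x$.

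The Wronskian of $\Psi_<$ and $\Psi_>$ is a constant invertible matrix, so $\Psi_<^\dagger\Psi_<\ge{\rm const}/\|\Psi_>\|^2$. All eigenvalues of $C(L)$ then diverge as $L\to\infty$, and so do those of $\Psi_<^\dagger\Psi_<(L)$, in probability. After normalising at $x=L$, the contributions of $C(0)$ and of the square-integrable term $\Psi_>c$ vanish. The hard-wall state thus approaches the stationary one in probability, and we obtain the exact density for $L\to\infty$:
$$\boxed{\;P(S,Q)\propto(\det Q_+)^{\mu-\nu}(\det Q_-)^{-\mu-\nu}\exp\Big[-\frac2g\,{\rm tr}\big(Q_+^{-1}\cos^2\Theta+Q_-^{-1}\sin^2\Theta\big)\Big]\;}\tag{14}$$
It is taken with respect to $dS\,dQ$ on the domain $Q_\pm=Q\pm\epsilon^{-1}\sin2\Theta>0$. It holds for all $N$, $\beta$, $m_0$ and $\epsilon>0$.

For one channel we write $\Theta=\theta$ and put $u=\ln|\tan\theta|$, $s=\frac12\ln(Q_+/Q_-)$. Then $\epsilon Q=|\coth s|/\cosh u$ and $d\theta\,dQ/Q_+Q_-=(\epsilon/2)\,du\,ds$. Equation (14) becomes
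$$P(u,s)=\frac{e^{2\mu s-2a|\sinh s|\cosh(u+s)}}{2D},\qquad
D=2\int_0^\infty\! ds\,K_0(2a\sinh s)\cosh2\mu s=\frac{\pi^2}{4}\big[J_\mu^2(a)+Y_\mu^2(a)\big].\tag{15}$$
The last equality is Nicholson's integral [13]. With respect to $d\theta\,dQ$, $0\le\theta<\pi$, the prefactor in (14) is thus $1/\epsilon D$. Eliminating $u$, we arrive at the Wigner time density
$$P(Q)=\frac{1}{DQ}\sum_\pm\int\frac{ds}{w}\,\cosh(2\mu s)\,\exp\Big[-\frac{2\cosh^2s}{gQ}\,(1\pm w\tanh s)\Big].\tag{16}$$
Here $w=(1-\epsilon^2Q^2\tanh^2s)^{1/2}$, and the integral covers those $s>0$ for which $w$ is real.

These formulae have the following limiting cases.

• For $\epsilon\to\infty$, the right-hand side of (14) tends to $(\det Q)^{-2\nu}\exp(-2\,{\rm tr}Q^{-1}/g)$. This is the Laguerre ensemble of Refs. [8,9], and for $N=1$ the second law in (3).

• For $\epsilon\to0$ at $\mu\ne0$, large $s$ and the lower sign dominate (16). The exponent becomes $-1/gQ-e^{2s}\epsilon^2Q/4g$, so that $P(Q)\propto Q^{-1-|\mu|}e^{-1/gQ}$. For $\mu>0$ this is the off-critical law quoted in Ref. [6].

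• For $Q\to\infty$ at any energy, $P(Q)\simeq\pi/\epsilon DQ^2$.

• Let $m_0=0$ and $a\to0$ at fixed $q=\epsilon Q\ne1$. Then $D=\Gamma_*^2+\pi^2/4+O(a^2\Gamma_*^2)$, where $\Gamma_*=\ln(2/a)-\gamma_E$ and $\gamma_E$ is Euler's constant. For $q>1$ the exponential in (16) is $1+O(a)$, and $\int ds/w=\pi/(2\sqrt{q^2-1})$. For $q<1$ put $w_0=\sqrt{1-q^2}$. The exponents are $-c_\pm e^{2s}+O(a)$ with $c_+c_-=a^2/4$, and $\int_0^\infty(w^{-1}-w_0^{-1})\,ds=w_0^{-1}\ln w_0$. Hence
$$P(Q)=\frac{1+O(a)}{(\Gamma_*^2+\pi^2/4)\,Q\sqrt{|1-\epsilon^2Q^2|}}\times
\begin{cases}\Gamma_*+\ln(1-\epsilon^2Q^2),&\epsilon Q<1,\\ \pi,&\epsilon Q>1.\end{cases}\tag{17}$$
This includes every order in $1/\ln\epsilon$. The distribution has an inverse square-root edge at $Q=1/\epsilon$, across which its weight drops by one power of the logarithm.

We turn next to a single channel of finite length. The phase obeys $\theta'=\epsilon-m\sin2\theta$, so the noise does not move it at $\theta=0$. The stationary current through $\theta=0$ is therefore $\epsilon P(0,Q)={\cal N}\,(2/gQ^2)\,e^{-2/gQ}$, with ${\cal N}=g/2D$. As a check, ${\cal N}$ is the known integrated density of states [4,5].

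Seen from a typical zero of $\psi_-$, the stationary process thus starts at $\theta=0$ with an independent initial delay of density $(2/gQ^2)e^{-2/gQ}$. We call this boundary condition a *soft wall*. Consider the pairs formed by a zero and an observation point a distance $L$ to its right. By stationarity they can be counted from either member (Campbell's formula). Counting from the observation point and using (ii), we get, for any functional $F$ of the trajectory,
$${\cal N}\langle F\rangle_{\rm soft}=\int d\theta\,dQ\,P(\theta,Q)\,\Big\langle\sum_k\delta(L-x_k)\,F\Big\rangle_{\rm dual}.\tag{18}$$
The $x_k$ are the distances to the zeros of $\hat\psi_-$. In particular,
$$P_L^{\rm soft}(\theta,Q)=P(\theta,Q)\,n_L(\hat\theta)/{\cal N},\qquad\tan\hat\theta=-(Q_+/Q_-)\tan\theta.\tag{19}$$
Here $n_L(\hat\theta)$ is the mean density of zeros at distance $L$, for initial phase $\hat\theta$ and mean mass $-m_0$. The whole length dependence is thus reduced to the diffusion of the phase.

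From now on $m_0=0$. The exchange $(\psi_+,\psi_-,C_\pm,m)\to(\psi_-,-\psi_+,C_\mp,-m)$ is then a symmetry, and we use it to keep $s>0$. We call the zeros of either component *nodes*; their density is $2{\cal N}$, and $x_k$ now runs over all of them. With $v=u+2s$, the density (15) becomes $e^{a(\sinh u-\sinh v)}/2D$ on $u<v$, and the duality maps $(u,v)$ to $(-v,-u)$.

In the same disorder, the hard wall gives the same $\psi_\pm$ as the soft one. Its charges are $C_\pm-C_0$, where $C_0=1/\hat C_+(x_k)$ is the initial charge of the soft wall. Put $\Lambda_k=\hat C_+(x_k)/\hat C_+(0)=C_-/C_0\ge1$. Then (18) yields an exact representation for the *hard* wall:
$$\langle F(\epsilon Q)\rangle=\frac1{2g}\iint_{u<v}du\,dv\,e^{a(\sinh u-\sinh v)}\Big\langle\sum_k\delta(L-x_k)F(q_k)\Big\rangle_{\rm dual},\qquad
q_k=\frac{1+(\coth s-1)(1-\Lambda_k^{-1})}{\cosh u}.\tag{20}$$

We evaluate (20) in the critical region, $\Gamma=\ln(g/\epsilon)\to\infty$ with $gL/\Gamma^2\to t\in(0,\infty)$. As an identity between densities it holds for almost every $L$. This suffices, since its left-hand side is continuous in $L$ for bounded continuous $F$.

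Between nodes, $y=\ln(\hat\psi_-/\hat\psi_+)$ obeys $y'=B'+2\epsilon\cosh y$, where $B$ is a Brownian motion of variance $4gx$. It starts from $y_0=-v$, reaches $+\infty$ at a node, and restarts from $-\infty$. With $\ell=\epsilon\int e^y$ and $\Pi=\hat\psi_+\hat\psi_-$, integration gives
$$e^y=e^{B+\ell}\Big(e^{y_0}+\epsilon\int_0^xe^{-B-\ell}\Big),\qquad\ln\frac{\Pi(x)}{\Pi(0)}=y-y_0-B-2\ell .$$
While $\eta=y/\Gamma\le1-\delta$, we have $\ell=O(\Gamma^2e^{-\delta\Gamma})$. By Brownian scaling and Laplace's method, $\eta$ then tends to a Brownian motion with generator $2\partial_\eta^2$ in the variable $t$, reflected at $-1$. Also $(e^{B-y})'\le-\epsilon e^B$, so after $\eta$ reaches $1-\delta$ a node occurs by the time $B$ has gained $2\delta\Gamma$. Letting $\delta\to0$, the nodes become the arrivals at $+1$, each followed by a restart from $-1$. This picture of the phase is familiar from Refs. [5,14].

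We also need $\Lambda_k$ for fixed $u,v$. There are three cases.

• The motion arrives at $+1$ without touching $-1$. Since $(\ln\hat C_+)'\le\epsilon e^{-y}$, we have $\Lambda_1\to1$. We call such a node *direct*.

• The motion touches $-1$ first. The reflection makes $\Pi/\Pi(0)$ exponentially large in $\Gamma$. Since $\hat C_+\ge\Pi/\epsilon$ and $\Pi(0)=\epsilon\hat C_+(0)(1-e^{-2s})$, we have $\Lambda_1\to\infty$.

• For $k\ge2$, let $f$ be the component which does not vanish at the first node. When $\eta$ first reaches $1-\delta$, $f^2=\Pi e^y\ge{\rm const}\,g\hat C_+(0)e^{-\delta\Gamma}$. Continuing $B$ through the node without the exchange, $(\ln f^2)'$ equals $B'+2\epsilon e^{-y}$ before the node and $B'-2\epsilon e^{y}$ after it. With probability $1-O(\delta)$, $B$ gains $3\delta\Gamma$ while the last term is still negligible. Then $\int f^2\ge e^{\delta\Gamma}\hat C_+(0)$, so $\Lambda_k\to\infty$ in probability.

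These weak limits also hold for the densities in $L$. For $|y_0|/\Gamma$ bounded away from $1$ from below, split off the first exit of $y$ from $y_0\pm\delta\Gamma$, with $\delta$ small. Up to this exit the drift is exponentially small. Its Girsanov factor, and the factors by which the charges and $\Pi$ change, are uniformly $1+o(1)$. The rescaled free exit time has a bounded, uniformly continuous density, and the later motion of $y$ depends only on the exit side. Node counts have bounded moments, since the later spacings are independent with a common positive limit. Convolution with the exit density therefore gives pointwise convergence, with or without the direct nodes, and the bound $n_L\le{\rm const}\,g/\Gamma^2$.

This bound extends to every $y_0$. Trajectories started lower, and all restarted ones, pass through $y=0$ before the next node. For $y_0>(1-\delta)\Gamma$ only the first node needs attention. First-passage times of one-dimensional diffusions are unimodal [15], so the mode is at most twice the median. For small $\delta$ the mode lies below $L/2$, and the density at $L$ is at most $2/L$.

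Thus $n_L\simeq(g/\Gamma^2)\,n(t,\eta)$, where $\eta=-v/\Gamma$. With Laplace variable $2\kappa^2$, the arrival time from $\eta$ has transform $\cosh\kappa(1+\eta)/\cosh2\kappa$. Summing over restarts,
$$\int_0^\infty dt\,e^{-2\kappa^2t}\,n(t,\eta)=\frac{\cosh\kappa(1+\eta)}{2\sinh^2\kappa}.\tag{21}$$
At $\eta=0$, the direct nodes contribute $1/(2\cosh\kappa)$ to (21).

Dominated convergence can now be applied to (20), where always $1\le q_k\cosh u\le\coth s$. Consider first the events $Q_1<Q<Q_2$, with fixed $0<Q_1<Q_2$, and $\epsilon Q>q$, with fixed $0<q<1$. The contributing part of the region $s\le\sqrt\Gamma$ has area $O(\sqrt\Gamma)$, and hence weight $O(\Gamma^{-3/2})$. In the rest, $q_k\simeq1/\cosh u$.

For the first event, only $u\simeq\ln(\epsilon Q/2)$ survives. There $a\sinh u\to-1/gQ$, and $\eta$ covers $(-1,1)$. For the second, $|u|<{\rm arccosh}(1/q)$, and $\eta$ covers $(-1,0)$.

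Finally, the event $\epsilon Q>q$ with $q>1$ requires $\coth s>q\cosh u$. This region of the $(u,s)$ plane has the finite area $\int du\,{\rm artanh}(1/q\cosh u)=\pi\arcsin(1/q)$. In it $\eta\to0$, and exactly the nodes which are not direct contribute. We obtain
$$\Gamma\;{\rm Prob}(Q_1<Q<Q_2)\to h_0(t)\int_{Q_1}^{Q_2}\frac{dQ}{Q}\,e^{-1/gQ},\tag{22}$$
$$\Gamma\;{\rm Prob}(\epsilon Q>q)\to h_1(t)\,{\rm arccosh}(1/q),\qquad 0<q<1,\tag{23}$$
$$\Gamma^2\,{\rm Prob}(\epsilon Q>q)\to\pi h_2(t)\arcsin(1/q),\qquad q>1.\tag{24}$$
Here $h_0=\frac12\int_{-1}^1n\,d\eta$, $h_1=\int_{-1}^0n\,d\eta$, and $h_2$ is $n(t,0)$ less its direct part. By (21), their transforms are $\coth\kappa/2\kappa$, $1/(2\kappa\sinh\kappa)$ and $1/(2\sinh^2\kappa\cosh\kappa)$. Expanding in $e^{-\kappa}$ and inverting term by term gives
$$h_0=\sum_{k\ {\rm even}}\frac{e^{-k^2/8t}}{\sqrt{2\pi t}},\qquad
h_1=\sum_{k\ {\rm odd}}\frac{e^{-k^2/8t}}{\sqrt{2\pi t}},\qquad
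h_2=\sum_{k\equiv1\ ({\rm mod}\ 4)}\frac{k(k-1)\,e^{-k^2/8t}}{\sqrt{8\pi t^3}},\tag{25}$$
where $k$ takes both signs. These functions behave as follows.

• For $t\to0$, $h_0/\Gamma\simeq1/\sqrt{2\pi gL}$, and (22) reduces to the critical law in (3).

• For $t\to\infty$, all three tend to $1$, in agreement with (17).

• For small $t$, $\ln h_1\simeq-\ln^2(g/\epsilon)/8gL$, which is the log-normal tail of Ref. [6] evaluated at $Q\sim1/\epsilon$. On the other side of the edge, $\ln h_2\simeq-9\ln^2(g/\epsilon)/8gL$. The log-normal law therefore stops at $Q=1/\epsilon$, where its exponent jumps by a factor of nine.

The closest precedent for (14) is the recent work of Fyodorov [16]. He found the stationary admittance distribution of the $N$-channel white-noise Schrödinger operator in the three Wigner–Dyson classes, and its weak-absorption limit contains the dwell-time matrix. That model has no chiral critical point, and the method used there is restricted to infinite length. Earlier, Marklof, Tourigny and Wołowski [17] found an explicit invariant measure for continued fractions with gamma-distributed entries, whose form resembles (14) at $N=1$.

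The map (9) is a limit of the double commutation transformation of Dirac operators [18]. At $\epsilon=0$ and $N=1$, $1/\hat\psi_+$ is the process of Matsumoto and Yor [19], whose matrix version appears in Ref. [10]. The new point is that this map reverses the stationary process at every real energy, which gives both (14) and the finite-length formulae.

Our results confirm that $\ln^2(g/\epsilon)/g$ is the length on which the band-centre statistics are lost. They also identify the long-time cut-off that the critical law in (3) needs in order to be normalisable: at non-zero energy it is the edge at $1/\epsilon$. At finite length we have treated one channel only, and have evaluated (20) explicitly only in the critical limit with $m_0=0$. The transmission coefficient at non-zero energy has not been considered here.
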